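\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\EB}{\mathbb{E}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the exact range of Laplace--Carleson embeddings, and a Hausdorff--Young inequality for Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all exponents and power weights for which the Carleson box condition characterizes boundedness of the Laplace transform from $L^p(\RB_+,t^\alpha dt)$ to $L^q(\CB_+,d\mu)$. This extends a theorem of Rydhe, and answers a question of his in the negative. The critical case rests on a Hausdorff--Young inequality for Frostman measures, which we prove by heat flow. In the unweighted case, we also characterize the embedding for all $2<p\le\infty$ and $0<q<\infty$. For the exponents that then remain, we show that no bi-Lipschitz invariant characterization exists.
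\end{abstract}

\section{Introduction}\label{sec:Introduction}

Let $\RB_+=(0,\infty)$, let $\CB_+$ be the upper half plane, and let $\mu$ be a positive Borel measure on $\CB_+$. Unless something else is said, $1<p<\infty$, $0<q<\infty$, and $\alpha<p-1$. We write $p'$ for the conjugate exponent, and put
\[
L^p_\alpha=L^p(\RB_+,t^\alpha\,dt),\qquad \sigma=\frac1{p'}-\frac\alpha p>0.
\]
When $p=\infty$ is allowed, it is understood that $\alpha=0$ and $\sigma=1$. The restriction on $\alpha$ says precisely that the Laplace transform
\[
\LC f(z)=\int_0^\infty f(t)e^{2\pi itz}\,dt,\qquad z\in\CB_+,
\]
exists for every $f\in L^p_\alpha$.

Following Jacob, Partington, and Pott \cite{JPP}, we ask for which $\mu$ the \emph{Laplace--Carleson embedding}
\begin{equation}\label{eq:Embedding}
\LC\colon L^p_\alpha\to L^q(\CB_+,d\mu)
\end{equation}
is bounded. With $Q_I=\{x+iy\mid x\in I,\ 0<y\le|I|\}$, a necessary condition is
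\begin{equation}\label{eq:Box}
\mu(Q_I)\lesssim|I|^{\sigma q}\quad\textnormal{for all intervals}\quad I\subset\RB.
\end{equation}
For $\alpha=0$, earlier results fall into the four regions of Figure~\ref{fig:Regions}.
\begin{enumerate}[(I)]
\item If $p\le2$ and $q\ge p'$, then \eqref{eq:Box} is sufficient \cite{JPP}.
\item If $2<p\le q$, then \eqref{eq:Box} is sufficient. This is the main theorem of Rydhe \cite[Theorem~1.1]{Rydhe}. He also treats weights, provided that $\sigma q\ge1$ \cite[Theorem~1.7]{Rydhe}.
\item If $p\le q<p'$, then \eqref{eq:Box} is sufficient for measures supported in a sector \cite{JPP}. The case of general measures is left open in \cite[Section~5]{Rydhe}.
\item If $q<p$, then \eqref{eq:Box} is not sufficient \cite{JPP}. Characterizations are known for $p=2$, by Luecking \cite{Luecking91}, and for $p=\infty$ and $q\ge2$, by Jacob, Partington, Pott, Rydhe, and Schwenninger \cite{JPPRS}. There are also results for measures supported in a sector or a strip \cite{JPP}.
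\end{enumerate}

Our main result gives the exact range in which the box condition is sufficient.

\begin{theorem}\label{thm:Range}
Let $1<p<\infty$, $0<q<\infty$, and $\alpha<p-1$. The following are equivalent.
\begin{enumerate}[(a)]
\item The embedding \eqref{eq:Embedding} is bounded for every $\mu$ that satisfies \eqref{eq:Box}.
\item It holds that $q\ge\max\{p,p'\}$, and if $p=q=2$, then $\alpha\le0$.
\end{enumerate}
\end{theorem}

Thus the restriction $\sigma q\ge1$ in (II) can be dropped, and (I) holds for all weights except at the single point $p=q=2$. That exception is classical: it concerns weighted Dirichlet spaces, whose Carleson measures are described by capacities \cite{Stegenga}. In (III), the answer is negative for every pair $(p,q)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2]
\fill[gray!25] (0,0)--(0.5,0.5)--(1,0)--cycle;
\draw[->] (0,0)--(1.1,0) node[right]{$\frac1p$};
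\draw[->] (0,0)--(0,1.1) node[left]{$\frac1q$};
\draw (0,0)--(1,1);
\draw (1,0)--(1,1.1);
\draw (1,0)--(0.5,0.5)--(0.5,0);
\draw[dashed] (0.5,0.5)--(0.5,1.1);
\node[below] at (0.5,0){$\frac12$};
\node[below] at (1,0){$1$};
\node[left] at (0,0.5){$\frac12$};
\node at (0.66,0.15){(I)};
\node at (0.34,0.15){(II)};
\node at (0.83,0.5){(III)};
\node at (0.28,0.7){(IV)};
\end{tikzpicture}
\caption{The case $\alpha=0$. Condition \eqref{eq:Box} is sufficient exactly in the shaded triangle. Theorem~\ref{thm:Characterization} covers everything to the left of $1/p=1/2$, and Theorem~\ref{thm:NoMetric} covers the unshaded part to the right.}\label{fig:Regions}
\end{figure}

For $p>2$, we can also say what replaces \eqref{eq:Box} when it is not sufficient. For $n,k\in\ZB$, let
\[
T_{n,k}=\{x+iy\mid k2^n\le x<(k+1)2^n,\ 2^{n-1}<y\le2^n\}.
\]

\begin{theorem}\label{thm:Characterization}
Let $2<p\le\infty$, $0<q<\infty$, and $\sigma>1/2$ (for instance, $\alpha=0$). Define $r,s\in[1,\infty]$ and $m_n\in[0,\infty]$ by
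\[
\frac1r=\Big(1-\frac q2\Big)_+,\qquad \frac1s=\Big(1-\frac qp\Big)_+,\qquad m_n=\big\|(\mu(T_{n,k}))_{k\in\ZB}\big\|_{\ell^r}.
\]
Then \eqref{eq:Embedding} is bounded if and only if $(2^{-n\sigma q}m_n)_{n\in\ZB}\in\ell^s$. The norm of this sequence is comparable to the $q$th power of the norm of the embedding.
\end{theorem}

For $\alpha=0$, the case $r=s=\infty$ is \cite[Theorem~1.1]{Rydhe}, and the case $r=\infty$, $s=1$ is the characterization in \cite{JPPRS}. Sufficiency requires no more Fourier analysis than the Plancherel theorem. For necessity we use random signs, as Luecking did for Bergman spaces \cite{Luecking93}, and a truncation in the spirit of de Leeuw, Kahane, and Katznelson \cite{LKK}.

In the unweighted problem, only the exponents $1<p<2$, $q<p'$ now remain. For these, boundedness depends on the arithmetic structure of $\mu$. Given a homeomorphism $h$ of $\RB$, let $h_*\mu$ be the image of $\mu$ under $x+iy\mapsto h(x)+iy$.

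\begin{theorem}\label{thm:NoMetric}
Let $1<p<2$, $0<q<p'$, $\alpha<p-1$, and $0<\epsilon<1$. There exist a measure $\mu$ on the line $\Im z=1$, and a piecewise linear homeomorphism $h$ of $\RB$ with $|h'-1|\le\epsilon$, such that \eqref{eq:Embedding} is bounded for $h_*\mu$, but not for $\mu$.
\end{theorem}

Condition \eqref{eq:Box} and the condition in Theorem~\ref{thm:Characterization} are both invariant under $\mu\mapsto h_*\mu$ for bi-Lipschitz $h$. So is Luecking's condition for $q<p=2$, namely that $x\mapsto\int_{|\Re z-x|<\Im z}(\Im z)^{-1}d\mu(z)$ belongs to $L^{2/(2-q)}(\RB)$, since the aperture of the cone is immaterial. For $\alpha=0$ and $1<p\le\infty$, we therefore have an explicit characterization for every pair $(p,q)$ that admits a bi-Lipschitz invariant one.

We do not give a characterization of any other kind in the range of Theorem~\ref{thm:NoMetric}. Already for $q=2$ and $\mu=\sum_{\lambda\in\Lambda}\delta_{\lambda+i}$, $\Lambda\subset\ZB$, this would amount to describing Rudin's $\Lambda(p')$-sets \cite{Rudin}. Nor do we characterize the weighted embeddings with $q<p$ and $\sigma\le1/2$.

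We turn to the Fourier transform. The difficult part of Theorem~\ref{thm:Range} is the critical line $q=p'>2$, with $0<\alpha<p-1$. By duality, it leads to the following inequality.

\begin{theorem}\label{thm:HY}
Let $0<\beta<1$ and $2<q<\infty$. If $\rho$ is a positive Borel measure on $\RB$ such that
\begin{equation}\label{eq:Frostman}
\rho(I)\le|I|^\beta\quad\textnormal{for all intervals}\quad I\subset\RB,
\end{equation}
then, for $g\in L^1(d\rho)\cap L^{q'}(d\rho)$,
\[
\left(\int_\RB|\widehat{g\rho}(\xi)|^q|\xi|^{\beta-1}\,d\xi\right)^{1/q}\le C_{\beta,q}\|g\|_{L^{q'}(d\rho)}.
\]
\end{theorem}

The corresponding statement for $\beta=1$ is the Hausdorff--Young theorem. If the integral is restricted to a single dyadic range $R\le|\xi|\le2R$, then the inequality goes back to Strichartz \cite{Strichartz}, and holds for $q=2$ as well. That estimate and real interpolation would suffice for Theorem~\ref{thm:Range} off the critical line. The point of Theorem~\ref{thm:HY} is that the dyadic pieces can be summed with no loss, which is false for $q=2$. For example, taking $q=4$, we see that $\rho*\rho$ has finite $\beta$-energy whenever $\rho$ is finite and satisfies \eqref{eq:Frostman}.

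For Ahlfors regular measures, Dyatlov and Zahl \cite{DZ} proved a power gain in the $L^4$-norm of $\hat\rho$ on dyadic ranges; see also Cladek and Tao \cite{CT}. Under \eqref{eq:Frostman} alone there is no such gain, since $\rho$ may resemble an arithmetic progression over very long ranges of scales. We use instead the monotonicity of Young's inequality under heat flow, due to Carlen, Lieb, and Loss \cite{CLL}, and Bennett, Carbery, Christ, and Tao \cite{BCCT}; see \cite{BB,BBC} for the form relevant here. Our addition is to turn the remainder in the monotonicity formula into a pointwise exponential weight. We then show that the exponent controls the number of scales at which \eqref{eq:Frostman} is nearly attained.

Section~\ref{sec:Preliminaries} collects notation and standard results. We prove Theorem~\ref{thm:HY} in Section~\ref{sec:Fourier}, and Theorems~\ref{thm:Range} and~\ref{thm:Characterization} in Section~\ref{sec:Laplace}. Section~\ref{sec:CaseIII}, which does not depend on these two sections, contains the proof of Theorem~\ref{thm:NoMetric} and an example.

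\section{Preliminaries and notation}\label{sec:Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The positive constants $c$ and $C$ may change from line to line. In the proofs, they depend only on the exponents involved. The Fourier transform of a finite measure is $\hat\rho(\xi)=\int e^{-2\pi ix\xi}\,d\rho(x)$.

To see that \eqref{eq:Box} is necessary, take $x_I\in I$, and let $f(t)=e^{-2\pi ix_It}$ for $1/16\le t|I|<1/8$, and $f(t)=0$ otherwise. Then
\begin{equation}\label{eq:Test}
\Re\LC f(z)\gtrsim|I|^{-1}\quad\textnormal{for}\quad z\in Q_I,
\end{equation}
while $\|f\|_{L^p_\alpha}\approx|I|^{\sigma-1}$.

By the Plancherel theorem, $\LC$ maps $L^2_{1-\beta}$ into the Hardy space $H^2(\CB_+)$ if $\beta=1$, and into the Bergman space with weight $y^{\beta-2}$ if $\beta>1$. The Carleson embedding theorems for these spaces, e.g.\ \cite[Theorems~2.1 and~2.2]{Rydhe}, give the following.

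\begin{theorem}\label{thm:Carleson}
If $\beta\ge1$, and $\mu(Q_I)\le|I|^\beta$ for all intervals $I$, then $\|\LC f\|_{L^2(d\mu)}\lesssim\|f\|_{L^2_{1-\beta}}$.
\end{theorem}

The Lorentz space $L^{q,r}(d\nu)$ has the quasi-norm $(\int_0^\infty F^*(\tau)^r\tau^{r/q-1}d\tau)^{1/r}$, where $F^*$ is the decreasing rearrangement of $|F|$ with respect to $\nu$. These spaces increase with $r$, and $L^{q,q}=L^q$. The off-diagonal Marcinkiewicz theorem \cite[Theorem~1.4.19]{Grafakos} therefore has the following special case.

\begin{theorem}\label{thm:Marcinkiewicz}
Let $\mu$ and $\nu$ be $\sigma$-finite measures, and let $S$ be a linear map from $\mu$-integrable simple functions to $\nu$-measurable functions. Suppose that for each $q\in(2,\infty)$,
\[
\|S\1_E\|_{L^q(d\nu)}^q\lesssim\mu(E)^{q-1}\quad\textnormal{whenever}\quad\mu(E)<\infty.
\]
Then $\|Sg\|_{L^{q,r}(d\nu)}\lesssim\|g\|_{L^{q'}(d\mu)}$ for $2<q<\infty$ and $q'\le r<\infty$.
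\end{theorem}

We use H\"older's inequality and its converse in the following form. If $w_k\ge0$, $0<P\le\infty$, and $1/R=(1-q/P)_+$, then
\begin{equation}\label{eq:Holder}
\sup\Big\{\sum_kw_k|c_k|^q\ \Big|\ \|(c_k)\|_{\ell^P}\le1\Big\}=\|(w_k)\|_{\ell^R}.
\end{equation}
Finally, $(\varepsilon_k)$ denotes a sequence of independent random signs. Khintchine's inequality states that $\EB|\sum\varepsilon_kc_k|^q\approx(\sum|c_k|^2)^{q/2}$ for $0<q<\infty$.

\section{Proof of Theorem~\ref{thm:HY}}\label{sec:Fourier}

Fix $0<\beta<1$. In the first two lemmas, $\rho$ is a compactly supported probability measure that satisfies \eqref{eq:Frostman}. Let
\[
u(t,x)=\frac1{\sqrt{2\pi t}}\int_\RB e^{-(x-x')^2/2t}\,d\rho(x'),\qquad\phi=\log u.
\]
Then
\begin{equation}\label{eq:phi}
\phi_t=\tfrac12(\phi_{xx}+\phi_x^2),\qquad u(t,x)\lesssim t^{(\beta-1)/2},\qquad\phi_{xx}\ge-1/t.
\end{equation}
The first relation is the heat equation, and the second follows from \eqref{eq:Frostman}. The third holds because $e^{x^2/2t}u(t,x)$ is a positive superposition of exponentials, and hence log-convex in $x$.

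For each $x\in\RB$, we introduce the rescaled function
\[
\Phi^x(s,y)=(1-\beta)s+\phi(e^{2s},x+e^sy),\qquad s,y\in\RB.
\]
Let $D(x,s)$ be the distance in $L^2(-1,1)$ from $\partial_y\Phi^x(s,\cdot)$ to the space of affine functions. It measures how far $u(e^{2s},\cdot)$ is from being Gaussian near $x$. Define
\[
\Gamma(x,r)=\int_{\log2r}^\infty D(x,s)^2\,ds,\qquad r>0.
\]

We equip the hyperplane $H=\{\mathbf x\in\RB^4\mid x_1+x_2=x_3+x_4\}$ with the measure $d\mathbf x=dx_1dx_2dx_3$, which is a multiple of surface measure. For non-negative $g\in L^{4/3}(\RB)$, the Plancherel and Hausdorff--Young theorems give
\begin{equation}\label{eq:Energy}
\int_H\prod_{i=1}^4g(x_i)\,d\mathbf x=\|g*g\|_{L^2}^2=\|\hat g\|_{L^4}^4\le\|g\|_{L^{4/3}}^4.
\end{equation}
Our first lemma improves this inequality for $g=u(r^2,\cdot)^{3/4}$.

\begin{lemma}\label{lem:Weight}
There is an absolute constant $c>0$ such that, for all $r>0$,
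\[
\int_He^{c\Gamma(x_1,r)}\prod_{i=1}^4u(r^2,x_i)^{3/4}\,d\mathbf x\le1.
\]
\end{lemma}

\begin{proof}
We begin with the computation behind heat flow monotonicity. Let $\Psi(t,\mathbf x)=\sum_i\phi(t,x_i)$ on $\RB^4$, and let $\mathbf n=\frac12(1,1,-1,-1)$ be the unit normal of $H$. The Hessian of $\Psi$ is diagonal, so $\partial_{\mathbf n}^2\Psi=\frac14\Delta\Psi$. Hence $\Delta\Psi=\frac43\Delta_H\Psi$, where $\Delta_H$ is the Euclidean Laplacian along $H$. By \eqref{eq:phi},
\[
\Psi_t=\tfrac23\Delta_H\Psi+\tfrac12|\nabla_H\Psi|^2+\tfrac12(\partial_{\mathbf n}\Psi)^2.
\]
The restriction $W$ of $e^{3\Psi/4}$ to $H$ therefore satisfies $W_t=\frac23\Delta_HW+VW$, where
\[
V(t,\mathbf x)=\tfrac3{32}\big(\phi_x(t,x_1)+\phi_x(t,x_2)-\phi_x(t,x_3)-\phi_x(t,x_4)\big)^2.
\]
Moreover, $\int_HW(t,\mathbf x)\,d\mathbf x\le1$ for all $t$, by \eqref{eq:Energy}.

The next step amounts to Jensen's inequality in the Feynman--Kac formula, but we argue directly. Let $P_\tau=\exp(\frac23\tau\Delta_H)$, $t_0=r^2$, and $t_1>t_0$. Take $\zeta\in C_c^\infty(H)$ with $0\le\zeta\le1$, and put
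\[
v(t,\cdot)=\int_t^{t_1}P_{\tau-t}\big(\zeta V(\tau,\cdot)\big)\,d\tau,\qquad t_0\le t\le t_1.
\]
Then $v_t+\frac23\Delta_Hv=-\zeta V$, and $v(t_1,\cdot)=0$. The function $v$ and its derivatives are bounded. Since $\rho$ has compact support, $u$ has Gaussian decay in $x$, while $\phi_x$ and $\phi_{xx}$ grow at most linearly, uniformly for $t_0\le t\le t_1$. We may thus integrate by parts, to obtain
\[
\frac d{dt}\int_HWe^v\,d\mathbf x=\int_HWe^v\Big(\tfrac23|\nabla_Hv|^2+(1-\zeta)V\Big)d\mathbf x\ge0.
\]
Hence $\int_HWe^v\,d\mathbf x\le1$ at time $t_0$. Letting $\zeta\uparrow1$ and $t_1\uparrow\infty$, monotone convergence yields
\begin{equation}\label{eq:FK}
\int_HW(t_0,\mathbf x)\exp\left(\int_{t_0}^\infty\big(P_{t-t_0}V(t,\cdot)\big)(\mathbf x)\,dt\right)d\mathbf x\le1.
\end{equation}

It remains to estimate the exponent from below. Let $Z$ be a centred Gaussian vector in $H$ with covariance $\frac43(\mathrm{Id}-\mathbf n\mathbf n^T)$. Its coordinates are standard Gaussians, and $\EB Z_iZ_j=\pm\frac13$ for $i\ne j$. With the signs as in $V$,
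\[
\big(P_{t-t_0}V(t,\cdot)\big)(\mathbf x)=\tfrac3{32}\,\EB\Big(\sum_{i=1}^4f_i(Z_i)\Big)^2,\qquad f_i(z)=\pm\phi_x\big(t,x_i+\sqrt{t-t_0}\,z\big).
\]
Expand $f_i=\sum_{k\ge0}c_{i,k}\psi_k$, where $\psi_k$ are the orthonormal Hermite polynomials for the standard Gaussian measure. By Mehler's formula, $\EB\psi_k(Z_i)\psi_l(Z_j)$ equals $(\EB Z_iZ_j)^k$ if $k=l$, and $0$ otherwise. Consequently,
\[
\EB\Big(\sum_if_i(Z_i)\Big)^2=\sum_{k\ge0}\sum_{i,j}c_{i,k}c_{j,k}(\EB Z_iZ_j)^k.
\]
For each $k$, the matrix $((\EB Z_iZ_j)^k)_{i,j}$ is a Gram matrix, so the inner sum is non-negative. For $k\ge2$, its diagonal entries are $1$, and its other entries have modulus at most $\frac19$, so its eigenvalues are at least $\frac23$. It follows that
\[
\EB\Big(\sum_if_i(Z_i)\Big)^2\ge\frac23\sum_{k\ge2}c_{1,k}^2=\frac23\min_{\ell\textnormal{ affine}}\EB\big(f_1(Z_1)-\ell(Z_1)\big)^2.
\]
Now let $t=e^{2s}\ge4t_0$, and substitute $\sqrt{t-t_0}\,z=\sqrt t\,y$. The range $|y|\le1$ is contained in $|z|\le2/\sqrt3$, where the Gaussian density is bounded below. Since $\partial_y\Phi^{x_1}(s,y)=\sqrt t\,\phi_x(t,x_1+\sqrt t\,y)$, we get
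\[
\big(P_{t-t_0}V(t,\cdot)\big)(\mathbf x)\gtrsim D(x_1,s)^2/t.
\]
As $dt/t=2\,ds$, the exponent in \eqref{eq:FK} is at least $c\Gamma(x_1,r)$.
\end{proof}

The number $e^{\Phi^x(s,0)}$ is a smooth version of $\rho(I)/|I|^\beta$ for the interval $I$ with centre $x$ and length $e^s$. For an exactly Gaussian solution of the heat equation, it decays exponentially as $s\to\pm\infty$, because $0<\beta<1$. The next lemma is a stable form of this observation.

\begin{lemma}\label{lem:Scales}
For all $x\in\RB$ and $r>0$,
\[
\int_{\log2r}^\infty e^{\Phi^x(s,0)/3}\,ds\lesssim1+\Gamma(x,r).
\]
\end{lemma}

\begin{proof}
We suppress $x$ in the notation. It is enough to find $\epsilon\in(0,1]$, depending only on $\beta$, such that for compact intervals $J$,
\begin{equation}\label{eq:SmallDefect}
\int_JD^2\,ds\le\epsilon\quad\Longrightarrow\quad\int_Je^{\Phi(s,0)/3}\,ds\lesssim1.
\end{equation}
Indeed, any compact subinterval of $[\log2r,\infty)$ splits into at most $1+\Gamma/\epsilon$ such intervals.

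By \eqref{eq:phi},
\begin{equation}\label{eq:Phi}
\Phi_s=1-\beta+y\Phi_y+\Phi_{yy}+\Phi_y^2,\qquad\Phi\le C,\qquad\Phi_{yy}\ge-1.
\end{equation}
Fix an even, non-negative $\chi\in C_c^\infty(-1,1)$ with integral $1$. Write $\langle g\rangle=\int g\chi\,dy$ and $\omega=\langle y^2\rangle>0$, and define
\[
a(s)=\langle\Phi\rangle,\qquad b(s)=\langle\Phi_y\rangle,\qquad\kappa(s)=\langle\Phi_{yy}\rangle,\qquad w=\Phi_y-b-\kappa y.
\]
Then $a\le C$ and $\kappa\ge-1$. Jensen's inequality for the convex function $\Phi+y^2/2$ gives
\begin{equation}\label{eq:Jensen}
\Phi(s,0)\le a(s)+\tfrac12.
\end{equation}
The operator $g\mapsto g-\langle g\rangle+y\int g\chi'$ is bounded on $L^2(-1,1)$, annihilates affine functions, and takes $\Phi_y$ to $w$. Hence $\|w(s,\cdot)\|_{L^2(-1,1)}\lesssim D(s)$.

Inserting $\Phi_y=b+\kappa y+w$ into \eqref{eq:Phi}, we find that
\[
\Phi_s=(1-\beta+\kappa+b^2)+b(1+2\kappa)y+\kappa(1+\kappa)y^2+R,
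\]
where $R=yw+w_y+2(b+\kappa y)w+w^2$. Differentiate $0$, $1$, and $2$ times in $y$, and apply $\langle\cdot\rangle$. This gives
\begin{equation}\label{eq:ODE}
a'=F(b,\kappa)+E_0,\qquad b'=b(1+2\kappa)+E_1,\qquad\kappa'=2\kappa(1+\kappa)+E_2,
\end{equation}
where $E_i=\langle\partial_y^iR\rangle$, and
\[
F(b,\kappa)=1-\beta+\kappa+b^2+\omega\kappa(1+\kappa).
\]
Moving all $y$-derivatives onto $\chi$, we see that
\begin{equation}\label{eq:Errors}
|E_i|\lesssim(1+|b|+|\kappa|)D+D^2.
\end{equation}

Let $K=\{(b,\kappa)\mid\kappa\ge-1,\ F(b,\kappa)\le(1-\beta)/2\}$. The quadratic part of $F$ is positive definite, and $F\ge1-\beta>0$ for $\kappa\ge0$. Therefore $K$ is a compact subset of $\{-1\le\kappa<0\}$, and $F\gtrsim1+b^2+\kappa^2$ on $\{\kappa\ge-1\}\setminus K$.

Assume that $J=[s_1,s_2]$ and $\int_JD^2\le\epsilon$. Let $s_*$ be the first point of $J$ at which $(b,\kappa)\in K$, and let $s_*=s_2$ if there is no such point. For $s_1\le s<s_*$, \eqref{eq:ODE} and \eqref{eq:Errors} give $a'\ge c-CD^2$. Integrating from $s$ to $s_*$, and using that $a(s_*)\le C$, we obtain
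\begin{equation}\label{eq:Tent}
a(s)\le C-c|s-s_*|
\end{equation}
for $s_1\le s\le s_*$.

We claim that \eqref{eq:Tent} also holds for $s_*<s\le s_2$. Let
\[
N=\Big(\frac b\kappa\Big)^2+\Big(\frac{1+\kappa}\kappa\Big)^2,\qquad M=\max_KN.
\]
The set $K'=\{-1\le\kappa<0,\ N\le M+1\}$ is compact. As long as $(b,\kappa)\in K'$, \eqref{eq:ODE} and \eqref{eq:Errors} give
\[
\Big(\frac b\kappa\Big)'=-\frac b\kappa+O(D+D^2),\qquad\Big(\frac{1+\kappa}\kappa\Big)'=-2\,\frac{1+\kappa}\kappa+O(D+D^2),
\]
and so
\begin{equation}\label{eq:Lyapunov}
N'\le-2N+C\sqrt N(D+D^2)\le-N+C_1D^2.
\end{equation}
Choose $\epsilon$ with $C_1\epsilon\le\frac12$. Since always $\kappa\ge-1$, the trajectory can only leave $K'$ at a point where $N=M+1$. But $N(s_*)\le M$, and \eqref{eq:Lyapunov} keeps $N\le M+\frac12$. The trajectory thus stays in $K'$ on $[s_*,s_2]$, and integration of \eqref{eq:Lyapunov} gives $\int_{s_*}^{s_2}N\,ds\le M+1$.

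Since $F(0,-1)=-\beta$, we have $|F+\beta|\lesssim\sqrt N$ on $K'$. Hence, on $[s_*,s_2]$,
\[
a'\le-\beta+C(\sqrt N+D+D^2)\le-\beta/2+C(N+D^2).
\]
Integrating from $s_*$ to $s$ proves the claim. Now \eqref{eq:SmallDefect} follows from \eqref{eq:Jensen} and \eqref{eq:Tent}.
\end{proof}

\begin{lemma}\label{lem:Restricted}
If $2<q<\infty$, and $\rho$ is any finite positive measure that satisfies \eqref{eq:Frostman}, then
\[
\int_\RB|\hat\rho(\xi)|^q|\xi|^{\beta-1}\,d\xi\lesssim\rho(\RB)^{q-1}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma, we may assume that $\rho$ is non-zero and compactly supported. Replacing $\rho$ by $E\mapsto\lambda^\beta\rho(E/\lambda)$ preserves \eqref{eq:Frostman}, and multiplies both sides by $\lambda^{\beta(q-1)}$. We may therefore also assume that $\rho(\RB)=1$. Write $d\nu=|\xi|^{\beta-1}d\xi$. Since $|\hat\rho|\le1$, only $|\xi|\ge1$ needs attention.

Let $I_k(x)$ be the half-open dyadic interval of length $2^{-k}$ that contains $x$, and let $\theta_k(x)=2^{k\beta}\rho(I_k(x))\le1$. For integers $j,m\ge0$, the set
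\[
X_{j,m}=\Big\{x\ \Big|\ m\le\sum_{k=0}^j\theta_k(x)^{1/3}<m+1\Big\}
\]
is the union of a family $\mathcal I_{j,m}$ of dyadic intervals of length $2^{-j}$. Let $\rho_{j,m}$ be the restriction of $\rho$ to $X_{j,m}$, and let
\[
\eta_{j,m}=\int_{X_{j,m}}\theta_j^{1/3}\,d\rho=2^{j\beta/3}\sum_{I\in\mathcal I_{j,m}}\rho(I)^{4/3}.
\]
For fixed $x$ and $m$, the indices $j$ with $x\in X_{j,m}$ are consecutive, and the corresponding numbers $\theta_j(x)^{1/3}$ add up to at most $2$. Hence
\begin{equation}\label{eq:Packing}
\sum_{j\ge0}\eta_{j,m}\le2.
\end{equation}
Define $G_m=\hat\rho_{j,m}$ on $A_j=\{2^j\le|\xi|<2^{j+1}\}$, $j\ge0$, and $G_m=0$ on $(-1,1)$. Then $|G_m|\le1$, and $\hat\rho=\sum_mG_m$ for $|\xi|\ge1$.

Fix $j$ and $m$, and put $r=2^{-j}$ and $g=\rho_{j,m}*\frac4r\1_{[-r/8,r/8]}$. Then $|G_m|\lesssim|\hat g|$ on $A_j$, and $\|g\|_{L^P}^P\lesssim r^{1-P}\sum_{I\in\mathcal I_{j,m}}\rho(I)^P$ for $P\in\{4/3,2\}$. By the Plancherel and Hausdorff--Young theorems,
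\begin{align}
\int_{A_j}|G_m|^2\,d\nu&\lesssim r^{1-\beta}\|g\|_{L^2}^2\lesssim\int_{X_{j,m}}\theta_j\,d\rho\le\eta_{j,m},\label{eq:L2}\\
\int_{A_j}|G_m|^4\,d\nu&\lesssim r^{1-\beta}\|g\|_{L^{4/3}}^4\lesssim\eta_{j,m}^3.\label{eq:L4}
\end{align}

The previous lemmas give a second bound for the last integral. If $g(x)>0$, then there is $x'\in X_{j,m}$ with $|x-x'|\le r$. For $0\le k\le j$ and $2^{1-k}\le e^s\le2^{2-k}$, we have $I_k(x')\subset[x-e^s,x+e^s]$, and so
\[
\theta_k(x')\lesssim e^{(1-\beta)s}u(e^{2s},x)=e^{\Phi^x(s,0)}.
\]
Take cube roots, integrate over these $s$, and sum over $k$. Lemma~\ref{lem:Scales} then shows that $m\lesssim1+\Gamma(x,r)$ whenever $g(x)>0$. Also, by \eqref{eq:phi},
\[
g(x)\lesssim u(r^2,x)\lesssim r^{(\beta-1)/4}u(r^2,x)^{3/4}.
\]
Using \eqref{eq:Energy} and Lemma~\ref{lem:Weight}, we conclude that
\begin{equation}\label{eq:Gain}
\int_{A_j}|G_m|^4\,d\nu\lesssim r^{1-\beta}\int_H\prod_{i=1}^4g(x_i)\,d\mathbf x\lesssim e^{-cm}.
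\end{equation}

A geometric mean of \eqref{eq:L4} and \eqref{eq:Gain} bounds this integral by $Ce^{-2cm/3}\eta_{j,m}$. Summing over $j$, and using \eqref{eq:Packing} and \eqref{eq:L2},
\[
\|G_m\|_{L^2(d\nu)}\lesssim1,\qquad\|G_m\|_{L^4(d\nu)}\lesssim e^{-cm/6},\qquad\|G_m\|_{L^\infty}\le1.
\]
By H\"older's inequality, $\|G_m\|_{L^q(d\nu)}$ decays exponentially in $m$ for each $q\in(2,\infty)$. It only remains to sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HY}]
Lemma~\ref{lem:Restricted} applies to $\1_E\rho$ whenever $\rho(E)<\infty$. Theorem~\ref{thm:Marcinkiewicz}, with $r=q$, gives the result for simple $g$. The general case follows by approximation in $L^1(d\rho)\cap L^{q'}(d\rho)$, and Fatou's lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Range} and~\ref{thm:Characterization}}\label{sec:Laplace}

\begin{proof}[Proof of Theorem~\ref{thm:Range}]
Let $\beta=\sigma q$, and let $d\nu=t^{\beta-1}dt$ on $\RB_+$. For $g\in L^1(d\mu)$, define
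\[
Sg(t)=\int_{\CB_+}g(z)e^{2\pi itz}\,d\mu(z),\qquad t>0.
\]
Then $\int(\LC f)g\,d\mu=\int f\,Sg\,dt$ for $f\in L^1(\RB_+)$. Note that $-\alpha p'/p=\beta p'/q-1$. By duality, if $q>1$ and $\mu$ is $\sigma$-finite, then \eqref{eq:Embedding} is bounded if and only if
\begin{equation}\label{eq:Dual}
\left(\int_0^\infty|Sg(t)|^{p'}t^{\beta p'/q-1}\,dt\right)^{1/p'}\lesssim\|g\|_{L^{q'}(d\mu)}
\end{equation}
for all integrable simple $g$.

\medskip
\emph{(b) implies (a).} We may assume that $\mu(Q_I)\le|I|^\beta$. If $q=2$, then $p=2$ and $\beta=1-\alpha\ge1$, so Theorem~\ref{thm:Carleson} applies. Assume that $q>2$. We claim that
\begin{equation}\label{eq:RestrictedS}
\|S\1_E\|_{L^P(d\nu)}^P\lesssim\mu(E)^{P-1}\quad\textnormal{for all}\quad2<P<\infty,\quad\mu(E)<\infty.
\end{equation}
If $\beta\ge1$, this follows from $|S\1_E|\le\mu(E)$ and the dual form of Theorem~\ref{thm:Carleson}, which gives $\|S\1_E\|_{L^2(d\nu)}^2\lesssim\mu(E)$.

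If $\beta<1$, let $\omega_z$ be the harmonic measure of $\CB_+$ at $z$, and let $\rho=\int_E\omega_z\,d\mu(z)$. Then $\rho(\RB)=\mu(E)$, and $S\1_E(t)=\hat\rho(-t)$ for $t>0$. Let $2^kI$ denote the concentric dilate of $I$. The formula for the Poisson kernel shows that $\omega_z(I)\lesssim2^{-k}$ for $z\notin Q_{2^kI}$, $k\ge1$. Hence
\[
\rho(I)\lesssim\sum_{k\ge1}2^{-k}\mu(Q_{2^kI})\le|I|^\beta\sum_{k\ge1}2^{-k(1-\beta)}\lesssim|I|^\beta,
\]
and \eqref{eq:RestrictedS} follows from Lemma~\ref{lem:Restricted}.

By (b), $q'\le p'\le q$. The first of these inequalities and Theorem~\ref{thm:Marcinkiewicz} give $\|Sg\|_{L^{q,p'}(d\nu)}\lesssim\|g\|_{L^{q'}(d\mu)}$. By the second, $\tau^{p'/q-1}$ is non-increasing. The substitution $\tau=t^\beta/\beta$ takes $\nu$ to Lebesgue measure, so the Hardy--Littlewood rearrangement inequality yields
\[
\int_0^\infty|Sg(t)|^{p'}t^{\beta p'/q-1}\,dt\lesssim\int_0^\infty(Sg)^*(\tau)^{p'}\tau^{p'/q-1}\,d\tau=\|Sg\|_{L^{q,p'}(d\nu)}^{p'}.
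\]
This proves \eqref{eq:Dual}.

\medskip
\emph{(a) implies (b).} There are three ways for (b) to fail. The first and the last are handled by standard examples, which we include for completeness.

If $q<p$, let $\mu=\sum_{n\ge1}2^{n\beta}\delta_{i2^n}$, which satisfies \eqref{eq:Box}. The function $f=\sum_{n=1}^N2^{n(1-\sigma)}\1_{[2^{-n},2^{1-n})}$ has $\|f\|_{L^p_\alpha}\approx N^{1/p}$, and $\LC f(i2^n)\gtrsim2^{-n\sigma}$ for $1\le n\le N$. Thus $\|\LC f\|_{L^q(d\mu)}\gtrsim N^{1/q}$, and \eqref{eq:Embedding} is unbounded.

If $p\le q<p'$, then $p<2$. Take $\mu$ and $h$ from Theorem~\ref{thm:NoMetric}. Since \eqref{eq:Box} is necessary, it holds for $h_*\mu$. It then holds for $\mu$ as well, although the embedding for $\mu$ is unbounded.

If $p=q=2$ and $0<\alpha<1$, then $\beta=1-\alpha\in(0,1)$. Let $\rho$ be the natural probability measure on a self-similar Cantor set of dimension $\beta$, so that $\rho([x-r,x+r])\approx r^\beta$ for $x$ in its support and $r\le1$. By \cite[Theorem~3.10]{Mattila},
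\[
\int_0^\infty|\hat\rho|^2\,d\nu=c\iint|x-x'|^{-\beta}\,d\rho(x)\,d\rho(x')=\infty.
\]
Choose distinct $y_k>0$ with $\int_0^\infty|\hat\rho(t)|^2e^{-4\pi y_kt}\,d\nu(t)\ge4^k$. The measure $\mu=\sum_{k\ge1}2^{-k}\rho\otimes\delta_{y_k}$ satisfies \eqref{eq:Box}. If $g$ is the indicator function of the line $\Im z=y_k$, then the left-hand side of \eqref{eq:Dual} is at least $1$, while $\|g\|_{L^2(d\mu)}=2^{-k/2}$.
\end{proof}

For Theorem~\ref{thm:Characterization}, we first consider a single strip $\Sigma_n=\bigcup_kT_{n,k}$. The numbers $m_n$ are those of the theorem.

\begin{lemma}\label{lem:Strip}
Let $0<q<\infty$ and $n\in\ZB$.
\begin{enumerate}[(i)]
\item Whenever the integral on the right is finite,
\[
\int_{\Sigma_n}|\LC f|^q\,d\mu\lesssim m_n\left(2^{-n}\int_0^\infty|f(t)|^2e^{-\pi2^nt}\,dt\right)^{q/2}.
\]
\item If $\mu$ is finite and has compact support in $\CB_+$, then there is a function $g_n$, vanishing outside $[2^{-n-4},2^{-n-3})$, such that $|g_n|\le1$ and
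\[
\int_{\Sigma_n}|\LC g_n|^q\,d\mu\gtrsim2^{-nq}m_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation, we may assume that $n=0$.

(i) The $\frac14$-neighbourhoods of the sets $T_{0,k}$ have bounded overlap, and lie in $\{\frac14<y<2\}$. By subharmonicity and the Plancherel theorem,
\[
\sum_k\sup_{T_{0,k}}|\LC f|^2\lesssim\int_{1/4}^2\int_\RB|\LC f(x+iy)|^2\,dx\,dy\lesssim\int_0^\infty|f(t)|^2e^{-\pi t}\,dt.
\]
Now apply \eqref{eq:Holder} with $P=2$.

(ii) By \eqref{eq:Holder}, there is a finite sequence $(c_k)$ with $\sum|c_k|^2=1$ and $\sum|c_k|^q\mu(T_{0,k})=m_0<\infty$. Let
\[
g(t)=\1_{[1/16,1/8)}(t)\sum_k\varepsilon_kc_ke^{-2\pi ikt}.
\]
By Khintchine's inequality and \eqref{eq:Test}, $\EB|\LC g(z)|^q\gtrsim|c_k|^q$ for $z\in T_{0,k}$. Thus $\EB\int_{\Sigma_0}|\LC g|^q\,d\mu\gtrsim m_0$.

For $\lambda>0$, let $g^\lambda=g\1_{\{|g|>\lambda\}}$, so that $\|g^\lambda\|_{L^2}\le\lambda^{-1}\|g\|_{L^4}^2$. H\"older's inequality, and Khintchine's inequality with exponent $\max\{4,2q\}$, show that $\EB\|g\|_{L^4}^{2q}\lesssim1$. By (i),
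\[
\EB\int_{\Sigma_0}|\LC g^\lambda|^q\,d\mu\lesssim\lambda^{-q}m_0.
\]
For a large $\lambda$ depending only on $q$, it follows that $\EB\int_{\Sigma_0}|\LC(g-g^\lambda)|^q\,d\mu\gtrsim m_0$. We take $g_0=(g-g^\lambda)/\lambda$, for a suitable choice of signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Characterization}]
Given $f\in L^p_\alpha$, let $f_j=f\1_{[2^{-j},2^{1-j})}$. By H\"older's inequality, $\|f_j\|_{L^2}\lesssim2^{-j(\sigma-1/2)}\|f_j\|_{L^p_\alpha}$. Hence
\begin{align*}
d_n&:=2^{n(\sigma-1/2)}\left(\int_0^\infty|f(t)|^2e^{-\pi2^nt}\,dt\right)^{1/2}\\
&\lesssim\sum_{j\in\ZB}2^{(n-j)(\sigma-1/2)}e^{-2^{n-j}}\|f_j\|_{L^p_\alpha}.
\end{align*}
Since $\sigma>1/2$, this is a convolution with a summable sequence, and so $\|(d_n)\|_{\ell^p}\lesssim\|f\|_{L^p_\alpha}$. Lemma~\ref{lem:Strip}(i), and \eqref{eq:Holder} with $P=p$, now give
\[
\int_{\CB_+}|\LC f|^q\,d\mu\lesssim\sum_n2^{-n\sigma q}m_nd_n^q\lesssim\big\|(2^{-n\sigma q}m_n)\big\|_{\ell^s}\|f\|_{L^p_\alpha}^q.
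\]

Conversely, assume that \eqref{eq:Embedding} is bounded, with norm $\|\LC\|$. Then $\mu$ is finite on compact sets, by \eqref{eq:Box}. By monotone convergence, we may assume that $\mu$ has compact support in $\CB_+$. For a finite sequence $(c_n)$, let
\[
f=\sum_n\varepsilon_nc_n2^{n(1-\sigma)}g_n,
\]
with $g_n$ from Lemma~\ref{lem:Strip}(ii). The functions $g_n$ have disjoint supports, and $\|g_n\|_{L^p_\alpha}\lesssim2^{-n(1-\sigma)}$. Thus $\|f\|_{L^p_\alpha}\lesssim\|(c_n)\|_{\ell^p}$ for every choice of signs. We apply Khintchine's inequality pointwise, and keep only the $n$th term on $\Sigma_n$, to obtain
\[
\|\LC\|^q\|(c_n)\|_{\ell^p}^q\gtrsim\EB\int_{\CB_+}|\LC f|^q\,d\mu\gtrsim\sum_n|c_n|^q2^{-n\sigma q}m_n.
\]
By \eqref{eq:Holder}, $\|(2^{-n\sigma q}m_n)\|_{\ell^s}\lesssim\|\LC\|^q$.
\end{proof}

\section{A negative result for case (III)}\label{sec:CaseIII}

The following construction uses the contrast between arithmetic progressions and lacunary sets, which is familiar from \cite{Rudin}.

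\begin{proof}[Proof of Theorem~\ref{thm:NoMetric}]
Since $p'>\max\{2,q\}$, there is $\gamma$ such that
\[
(1-q/2)_+<\gamma<1-q/p'.
\]
Since $\alpha<p-1$, there is an integer $l$ so large that $p_0=(2l)'$ satisfies $p_0<p$ and $\alpha p_0<p-p_0$. H\"older's inequality then gives
\begin{equation}\label{eq:p0}
\|e^{-\pi t}f\|_{L^{p_0}(\RB_+)}\lesssim\|f\|_{L^p_\alpha}.
\end{equation}
Let $N$ run through the powers of $2$ with $2^N>\max\{l,2/\epsilon\}$, and put
\[
\mu=\sum_NN^{-\gamma}\sum_{k=1}^N\delta_{k4^N+i}.
\]
Define $h(x)=x$ for $x\le0$, and
\[
h(k4^N)=\lambda_{N,k}:=k4^N+2^k,\qquad1\le k\le N,
\]
and interpolate linearly. Since $\frac N24^{N/2}\le\frac124^N$, the distance from $k4^N$ to the preceding node is at least $\frac124^N$. Between these two nodes, $h(x)-x$ changes by at most $2^N$. Hence $|h'-1|\le2^{1-N}\le\epsilon$ there.

We first show that the embedding is unbounded for $\mu$. The set
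\[
E=\{t\in[1,2]\mid\operatorname{dist}(4^Nt,\ZB)\le1/(8N)\}
\]
has measure $1/(4N)$. If $f(t)=e^{2\pi t}\1_E(t)$, then $\|f\|_{L^p_\alpha}\approx N^{-1/p}$, and
\[
\Re\LC f(k4^N+i)=\int_E\cos(2\pi k4^Nt)\,dt\gtrsim N^{-1},\qquad1\le k\le N.
\]
Therefore $\|\LC f\|_{L^q(d\mu)}^q/\|f\|_{L^p_\alpha}^q\gtrsim N^{1-\gamma-q/p'}$, which tends to infinity with $N$.

Next, consider $h_*\mu$. Suppose that $\sum_{i=1}^l\lambda_{N,k_i}=\sum_{i=1}^l\lambda_{N,k_i'}$. Reducing modulo $4^N$, and using that $l2^N<4^N$, we get $\sum_i2^{k_i}=\sum_i2^{k_i'}$. Expanding the $2l$th powers, we conclude that
\begin{equation}\label{eq:Lacunary}
\Big\|\sum_{k=1}^Nc_ke^{2\pi i\lambda_{N,k}t}\Big\|_{L^{2l}(0,1)}\le\Big\|\sum_{k=1}^N|c_k|e^{2\pi i2^kt}\Big\|_{L^{2l}(0,1)}\lesssim\|(c_k)\|_{\ell^2}.
\end{equation}
The last step is the classical inequality for lacunary series, e.g.\ \cite{Rudin}.

Given $f\in L^p_\alpha$, let $g(t)=\sum_{n\ge0}f(t+n)e^{-2\pi(t+n)}$ for $0<t<1$. By \eqref{eq:p0}, $\|g\|_{L^{p_0}(0,1)}\lesssim\|f\|_{L^p_\alpha}$. Moreover, $\LC f(\lambda+i)=\int_0^1g(t)e^{2\pi i\lambda t}\,dt$ for $\lambda\in\ZB$. The dual form of \eqref{eq:Lacunary} thus gives
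\[
\sum_{k=1}^N|\LC f(\lambda_{N,k}+i)|^2\lesssim\|f\|_{L^p_\alpha}^2,
\]
uniformly in $N$. By \eqref{eq:Holder},
\[
\int_{\CB_+}|\LC f|^q\,d(h_*\mu)\lesssim\|f\|_{L^p_\alpha}^q\sum_NN^{(1-q/2)_+-\gamma}.
\]
The series converges, since $N$ runs through powers of $2$.
\end{proof}

The question in \cite[Section~5]{Rydhe} is posed for $p=q=3/2$ and $\alpha=0$. For these exponents, the measure used there to rule out an interpolation argument is itself a counterexample.

\begin{example}
The measure $\mu=\sum_{n\ge1}\delta_{n^2+i}$ satisfies $\mu(Q_I)\lesssim|I|^{1/2}$, which is \eqref{eq:Box}. Let
\[
f(t)=e^{2\pi t}\1_{(0,1)}(t)\sum_{n=1}^Ne^{-2\pi in^2t}.
\]
Then $\|f\|_{L^{3/2}}\le\|f\|_{L^2}\lesssim N^{1/2}$. On the other hand, $\LC f(n^2+i)=1$ for $1\le n\le N$, so $\|\LC f\|_{L^{3/2}(d\mu)}\ge N^{2/3}$.
\end{example}

\end{document}
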